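\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}[1]{\left|#1\right|_{\mathbb{G}}}

\begin{document}

\title{Sobolev norms in Carnot groups through right translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Barbieri's two theorems on nonlocal approximations of Sobolev norms in Carnot groups. The Bourgain-Brezis-Mironescu formula, together with the characterization of $W^{1,p}$, is derived from one identity for right translations, with no Taylor expansion and no regularization of the function. The Poincar\'e-Ponce inequality is obtained by integrating over all scales an elementary inequality at a single scale.
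\end{abstract}

\maketitle

\section{Introduction}

Bourgain, Brezis and Mironescu \cite{BBM}, \cite{B} showed that the $L^p$ norm of a gradient is a limit of averaged difference quotients, and Ponce \cite{Po} showed that these averages can replace the gradient in the Poincar\'e inequality. Both facts were carried over to a Carnot group $\G$ by Barbieri \cite{Ba}. For radial mollifiers $\rho_n$ and $f\in L^p(\G)$, $1<p<\infty$, let
\begin{equation}\label{In}
I_n(f)=\int_\G\int_\G\frac{|f(y)-f(x)|^p}{\n{x^{-1}\cdot y}^p}\,\rho_n(\n{x^{-1}\cdot y})\,dx\,dy\ .
\end{equation}
His main theorem \cite[Theorem 3.5]{Ba} assumes that the homogeneous norm is invariant under horizontal rotations, and states that if $I_n(f)$ is eventually bounded, then $f\in W^{1,p}_\G(\G)$ and
$$
I_n(f)\longrightarrow\kappa\int_\G|\nabla_Xf|^p\,dx
$$
with an explicit constant $\kappa$. His second theorem \cite[Theorem 4.5]{Ba} is a Poincar\'e-Ponce inequality on balls. We reprove both in full, as Theorems \ref{main} and \ref{PP}. What we offer is the simplicity of the proofs rather than new statements.

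The proof of the limit formula in \cite{Ba} follows \cite{B}. It estimates a Taylor remainder to get upper and lower bounds for $C^1$ functions, and then passes to rough functions by approximation. Garofalo and Tralli \cite{GT} use the same scheme for the heat kernel, while Han and Pinamonti \cite{HP} treat monotone kernels on metric spaces by blowing up Lipschitz functions. The closest recent work is that of Serra Cassano and Zambanini \cite{SZ}, which needs no rotational invariance and also covers $BV$. There the characterization of $W^{1,p}_\G$ rests on a representation formula for nonlocal gradients and on an approximation of the mollifiers, and an $L^p$ Taylor approximation is established as a second theorem.

Our argument works with $f$ itself throughout. Writing a point $u$ as a product of horizontal elements expresses the difference quotient of $f$ in the direction $u$ as a finite sum of averages of translates of horizontal derivatives, see (\ref{identity}). This identity gives both a uniform bound and the limit in $L^p$. Applied to a test function, it also shows that the difference quotients of a non-Sobolev function blow up in almost every direction. The two halves of the theorem then follow from dominated convergence and Fatou's lemma on the unit sphere.

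The ingredients have a history. Telescoping along horizontal segments underlies the stratified mean value theorem \cite[Ch.~1]{FS} and Pansu's theorem \cite{Pa}. In $\R^N$, spherical averages of translation norms and duality with test functions appear already in \cite{BBM}, and arguing one direction at a time is a familiar device, see also \cite{VW}. The $L^p$ convergence of intrinsic difference quotients is known: see \cite{ASVV} for Heisenberg groups, where it is reduced to smooth functions by density, and \cite{SVV} for Carnot groups and all orders. We prove the case we need directly.

For the Poincar\'e-Ponce inequality, \cite{Ba} combines a description of balls due to Morbidelli with a one-dimensional inequality based on \cite[Lemma 2]{BBM}. We need neither. From that proof we keep the translation argument of Varopoulos \cite{V}, the averaging over a small ball and the final use of monotonicity. We organize them around a Poincar\'e inequality at a fixed scale, in the spirit of \cite{CS}, \cite{T}, which comes from a pointwise estimate of Haj{\l}asz type \cite{H}. For fractional kernels on metric spaces see \cite{KLLZ}.

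\section{Carnot Groups}

We fix notation and list the standard facts that will be used; see \cite[Ch.~1]{FS} and \cite{BLU}.

\vspace{6pt}\noindent
\textsc{Coordinates:} $\G$ is a connected, simply connected Lie group with stratified Lie algebra $W_1\oplus\dots\oplus W_k$, dilations $\delta_r$ and homogeneous dimension $Q$. We fix an orthonormal basis $X_1,\dots,X_m$ of $W_1$ and identify $\G$ with $\R^N$ by exponential coordinates. We write $x=(x',x'')$, where $x'\in\R^m$ is the component in the first layer. Then
$$
x^{-1}=-x\ ,\qquad (x\cdot y)'=x'+y'\ ,\qquad (\delta_rx)'=rx'\ .
$$
For $v\in\R^m$ we put $X_v=\sum_jv_jX_j$, so that $\exp(tX_v)=(tv,0)$. Chow's theorem says that the elements $(v,0)$ generate $\G$. Lebesgue measure is invariant under left and right translations.

\vspace{6pt}\noindent
\textsc{Norms:} a homogeneous norm $\n{\cdot}$ is a continuous function, positive away from $0$, with $\n{x^{-1}}=\n{x}$ and $\n{\delta_rx}=r\n{x}$. It is invariant under horizontal rotations if $\n{(Ax',x'')}=\n{x}$ for all $A\in O(m)$. The balls $B(x,r)$ of $d(x,y)=\n{x^{-1}\cdot y}$ form a neighborhood basis at $x$ and have measure $c_Br^Q$. The Carnot-Carath\'eodory distance $d_X$, with balls $B_X(x,r)$, is left invariant and geodesic, and for some $\lambda\geq1$
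\begin{equation}\label{equiv}
\lambda^{-1}d_X\leq d\leq\lambda\, d_X\ .
\end{equation}
On $S=\{\n{u}=1\}$ there is a probability measure $\sigma$ such that, for Borel $g\geq0$,
\begin{equation}\label{polar}
\int_\G g\,dx=Qc_B\int_0^\infty\int_Sg(\delta_ru)\,d\sigma(u)\,r^{Q-1}dr
\end{equation}
(see \cite[Proposition 1.15]{FS}).

\vspace{6pt}\noindent
\textsc{Functions:} for $1\leq p<\infty$ the right translations $T_hf(x)=f(x\cdot h)$ are isometries of $L^p(\G)$, the map $h\mapsto T_hf$ is continuous in $L^p$, and
$$
T_{g\cdot h}=T_gT_h\ ,\qquad\int_\G(T_hf)\,\psi=\int_\G f\,T_{h^{-1}}\psi\ .
$$
Weak derivatives are defined by $\int(X_vf)\psi=-\int fX_v\psi$ for $\psi\in C_c^\infty(\G)$. The space $W^{1,p}_\G(\G)$ consists of those $f\in L^p$ for which $\nabla_Xf=(X_1f,\dots,X_mf)$ is in $L^p$.

\vspace{6pt}
The following form of Chow's theorem is \cite[Lemma 1.40]{FS}. We recall a proof.

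\begin{lem}\label{word}
There is $L<\infty$ such that every $u\in S$ can be written as
$$
u=(v_1,0)\cdot\ldots\cdot(v_M,0)\qquad\text{with}\qquad\sum_i|v_i|\leq L\ .
$$
\end{lem}
\begin{proof}
The compact symmetric set $K=\{(v,0):|v|\leq1\}$ generates $\G$. By Baire's theorem some power $K^l$ has an interior point. Hence $K^{2l}$ is a neighborhood of $0$, and contains $\delta_\epsilon S$ for some $\epsilon>0$. Dilating by $1/\epsilon$ gives the claim with $L=2l/\epsilon$.
\end{proof}

\section{The Bourgain-Brezis-Mironescu Sobolev space}

\begin{defi}[Radial mollifiers]
Functions $\rho_n:(0,\infty)\to[0,\infty)$ are radial mollifiers if $\int_\G\rho_n(\n{h})dh=1$ and $\int_{\n{h}\geq\eta}\rho_n(\n{h})dh\to0$ for every $\eta>0$. By (\ref{polar}), this means that
$$
d\nu_n(r)=Qc_B\,\rho_n(r)\,r^{Q-1}dr
$$
are probability measures on $(0,\infty)$ with $\nu_n([\eta,\infty))\to0$ for every $\eta>0$.
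\end{defi}

Two lemmas prepare the main theorem. Both concern the difference quotients
$$
D_{r,u}f=\frac{T_{\delta_ru}f-f}{r}\ ,\qquad r>0\ ,\ u\in S\ .
$$

\begin{lem}\label{direct}
Let $1\leq p<\infty$, $f\in W^{1,p}_\G(\G)$ and $u\in S$. Then $\|D_{r,u}f\|_p\leq L\|\nabla_Xf\|_p$ for all $r>0$, and $D_{r,u}f\to X_{u'}f$ in $L^p$ as $r\to0$.
\end{lem}
\begin{proof}
For $v\in\R^m$ and $\psi\in C_c^\infty(\G)$,
$$
\frac{d}{dt}\int_\G(T_{(tv,0)}f)\,\psi=\frac{d}{dt}\int_\G f\,T_{(-tv,0)}\psi=-\int_\G f\,X_v(T_{(-tv,0)}\psi)=\int_\G(T_{(tv,0)}X_vf)\,\psi\ .
$$
Therefore $T_{(rv,0)}f-f=r\int_0^1T_{(rtv,0)}X_vf\,dt$ in $L^p$. Factor $u$ as in Lemma \ref{word}, and let $w_0=0$ and $w_i=(v_1,0)\cdot\ldots\cdot(v_i,0)$. Adding the identities
$$
T_{\delta_rw_i}f-T_{\delta_rw_{i-1}}f=T_{\delta_rw_{i-1}}\big(T_{(rv_i,0)}f-f\big)
$$
we find
\begin{equation}\label{identity}
D_{r,u}f=\sum_{i=1}^M\int_0^1T_{\delta_r(w_{i-1}\cdot(tv_i,0))}\,X_{v_i}f\ dt\ .
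\end{equation}
Translations are isometries, so the $i$-th term has norm at most $|v_i|\,\|\nabla_Xf\|_p$. They are continuous, so it tends to $X_{v_i}f$ as $r\to0$. Finally $\sum_iv_i=u'$, because $x\mapsto x'$ is a homomorphism.
\end{proof}

\begin{lem}\label{dual}
Let $1<p<\infty$, $f\in L^p(\G)$ and $u\in S$. If $A=\liminf_{r\to0}\|D_{r,u}f\|_p$ is finite, then $X_{u'}f\in L^p(\G)$.
\end{lem}
\begin{proof}
Let $q=p/(p-1)$ and $\psi\in C_c^\infty(\G)$. By Lemma \ref{direct}, $D_{r,u^{-1}}\psi\to-X_{u'}\psi$ in $L^q$. Hence
$$
\Big|\int_\G f\,X_{u'}\psi\Big|=\lim_{r\to0}\Big|\int_\G f\,D_{r,u^{-1}}\psi\Big|=\lim_{r\to0}\Big|\int_\G(D_{r,u}f)\,\psi\Big|\leq A\|\psi\|_q\ ,
$$
and the claim follows since $L^p$ is the dual of $L^q$.
\end{proof}

\begin{teo}\label{main}
Let $\n{\cdot}$ be any homogeneous norm on $\G$, let $\rho_n$ be radial mollifiers, and let $f\in L^p(\G)$ with $1<p<\infty$.
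\begin{itemize}
\item[i)] If $f\notin W^{1,p}_\G(\G)$, then $I_n(f)\to\infty$.
\item[ii)] If $f\in W^{1,p}_\G(\G)$, then $I_n(f)\leq L^p\|\nabla_Xf\|_p^p$ and
$$
I_n(f)\longrightarrow\int_\G\int_S|\langle\nabla_Xf(x),u'\rangle|^p\,d\sigma(u)\,dx\ .
$$
\item[iii)] If the norm is invariant under horizontal rotations, the limit in ii) equals
$$
\kappa\int_\G|\nabla_Xf|^p\,dx\ ,\qquad\text{where}\quad\kappa=\frac{p+Q}{Qc_B}\int_{B(0,1)}|h_1|^p\,dh\ .
$$
\end{itemize}
In particular, if $I_n(f)\leq C$ for all large $n$, then $f\in W^{1,p}_\G(\G)$ and the limit formula holds.
\end{teo}
\begin{proof}
Substituting $y=x\cdot h$ in (\ref{In}) and using (\ref{polar}), we get
$$
I_n(f)=\int_0^\infty F(r)\,d\nu_n(r)\ ,\qquad F(r)=\int_S\|D_{r,u}f\|_p^p\,d\sigma(u)\ .
$$
The measures $\nu_n$ concentrate at $0$, and $0\leq F(r)\leq(2\|f\|_p/r)^p$ is bounded away from $r=0$. So if $F(r)$ has a limit in $[0,\infty]$ as $r\to0$, then $I_n(f)$ has the same limit.

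i) The set $V=\{v\in\R^m:X_vf\in L^p\}$ is a proper linear subspace. Thus the dilation invariant set $\{x:x'\in V\}$ is Lebesgue null, and by (\ref{polar}) we have $u'\notin V$ for $\sigma$-almost every $u$. For such $u$, Lemma \ref{dual} gives $\|D_{r,u}f\|_p\to\infty$. By Fatou's lemma, $F(r)\to\infty$.

ii) By Lemma \ref{direct} and dominated convergence, $F\leq L^p\|\nabla_Xf\|_p^p$ and $F(r)\to\int_S\|X_{u'}f\|_p^p\,d\sigma(u)$. This is the stated limit.

iii) For $\xi\in\R^m$, formula (\ref{polar}) gives
$$
\int_S|\langle\xi,u'\rangle|^p\,d\sigma(u)=\frac{p+Q}{Qc_B}\int_{B(0,1)}|\langle\xi,h'\rangle|^p\,dh\ .
$$
Horizontal rotations preserve $B(0,1)$ and Lebesgue measure, so we may replace $\xi$ by $(|\xi|,0,\dots,0)$ on the right. The result is $\kappa|\xi|^p$.
\end{proof}

\begin{rem}
\emph{Part ii) and its proof are valid also for $p=1$.}

\emph{The broken path in (\ref{identity}) cannot be replaced by the curve $t\mapsto\delta_th$, which need not be horizontal. In the Heisenberg group, for $h=(0,0,1)$ and $f(x)=x_3$, the function $f(x\cdot\delta_th)$ has derivative $2t$ although $h'=0$. So the formula for this derivative used in \cite[Lemma 3.3 and Proposition 3.6]{Ba} does not hold in general. The proof above is not affected by this point.}
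\end{rem}

\section{The Poincar\'e-Ponce inequality}

In this section the homogeneous norm is arbitrary, $1\leq p<\infty$, and $f$ is a real-valued Borel function in $L^p_{loc}(\G)$. We let $B=B(x_0,R)$ and $\mu B=B(x_0,\mu R)$, and write $f_B$ for the mean of $f$ on $B$. With $\lambda$ as in (\ref{equiv}), we set
$$
\mu=4\lambda^2\ ,\qquad C_0=c_B^{-1}(10\lambda^2)^p(2\lambda^2)^{2Q}\ .
$$

\begin{lem}[Inequality at one scale]\label{scale}
For every $0<r\leq R$,
\begin{equation}\label{onescale}
\int_B|f-f_B|^p\,dx\leq\frac{C_0R^p}{r^{p+Q}}\int_{\mu B}\int_{\mu B}|f(y)-f(x)|^p\,\chi_{\{d(x,y)<r\}}\,dx\,dy\ .
\end{equation}
\end{lem}
\begin{proof}
Put
$$
g(a)=\Big(\int_{B(a,r)}|f(y)-f(a)|^p\,dy\Big)^{1/p}\ ,\qquad\omega=c_B\Big(\frac{r}{2\lambda^2}\Big)^Q\ .
$$
Suppose $d_X(a,b)\leq r/(2\lambda)$. By (\ref{equiv}) the ball $B(a,r/(2\lambda^2))$, of measure $\omega$, lies in $B(a,r)\cap B(b,r)$. Taking the $L^p$ norm over $y$ in this ball in $|f(a)-f(b)|\leq|f(y)-f(a)|+|f(y)-f(b)|$, we get
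\begin{equation}\label{pointwise}
|f(a)-f(b)|\leq\omega^{-1/p}\big(g(a)+g(b)\big)\ .
\end{equation}

Let $z\in B_X(0,2\lambda R)$. Divide a geodesic from $0$ to $z$ into $l=\lceil4\lambda^2R/r\rceil\leq5\lambda^2R/r$ equal parts by points $0=z_0,\dots,z_l=z$. For $x\in B$ the points $x\cdot z_i$ lie in $U=B_X(x_0,3\lambda R)$, and consecutive ones are at $d_X$-distance at most $r/(2\lambda)$. Summing (\ref{pointwise}) along them and using the right invariance of the measure, we obtain
$$
\|T_zf-f\|_{L^p(B)}\leq\omega^{-1/p}\sum_{i=1}^l\|T_{z_{i-1}}g+T_{z_i}g\|_{L^p(B)}\leq2l\,\omega^{-1/p}\|g\|_{L^p(U)}\ .
$$
If $x,y\in B$, then $x^{-1}\cdot y$ belongs to $B_X(0,2\lambda R)$, a set of measure at most $(2\lambda^2)^Q|B|$. So Jensen's inequality yields
$$
\int_B|f-f_B|^p\,dx\leq\frac1{|B|}\int_{B_X(0,2\lambda R)}\|T_zf-f\|^p_{L^p(B)}\,dz\leq\frac{C_0R^p}{r^{p+Q}}\int_Ug^p\,dx\ .
$$
Since $B(a,r)\subset B_X(x_0,4\lambda R)\subset\mu B$ for all $a\in U$, this implies (\ref{onescale}).
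\end{proof}

\begin{teo}\label{PP}
Let $\rho:(0,\infty)\to[0,\infty)$ be nonincreasing, and suppose that $m_R=\int_0^R\rho(r)r^{Q-1}dr$ is positive and finite. Then
\begin{equation}\label{PPeq}
\int_B|f-f_B|^p\,dx\leq\frac{C_0R^p}{p\,m_R}\int_{\mu B}\int_{\mu B}\frac{|f(y)-f(x)|^p}{d(x,y)^p}\,\rho(d(x,y))\,dx\,dy\ .
\end{equation}
\end{teo}
\begin{proof}
Multiply (\ref{onescale}) by $\rho(r)r^{Q-1}$ and integrate over $0<r<R$. By Tonelli's theorem, a pair $x,y$ with $d(x,y)=t>0$ receives a weight of at most
\[
C_0R^p\int_t^\infty\frac{\rho(r)}{r^{p+1}}\,dr\leq C_0R^p\,\frac{\rho(t)}{p\,t^p}\ .\qedhere
\]
\end{proof}

If $\varphi\geq0$ is nonincreasing and integrable near $0$, then $\rho(r)=\varphi(r)r^{1-Q}$ is nonincreasing and $m_R=\int_0^R\varphi$. With this choice (\ref{PPeq}) is the inequality of \cite[Theorem 4.5]{Ba}, with $\beta=1$. As in the proof given there, the constant depends on the norm through $\lambda$ and $c_B$. Some such dependence is unavoidable, as one sees by multiplying the norm by a large constant.

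\begin{cor}[Poincar\'e-Ponce inequality]
Let $\rho_n$ be nonincreasing radial mollifiers, and let $C>C_1=Qc_BC_0/p$. Then
$$
\int_B|f-f_B|^p\,dx\leq CR^p\int_{\mu B}\int_{\mu B}\frac{|f(y)-f(x)|^p}{d(x,y)^p}\,\rho_n(d(x,y))\,dx\,dy
$$
whenever $\nu_n((0,R))\geq C_1/C$, and hence for all $n$ beyond a threshold that does not depend on $f$ or $x_0$.
\end{cor}
\begin{proof}
Apply Theorem \ref{PP} to $\rho_n$, for which $Qc_B\,m_R=\nu_n((0,R))\to1$.
\end{proof}

\end{document}
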